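\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Problem}[Definition]{Problem}
\newtheorem{Notation}[Definition]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Skel}{\mathrm{Skel}}

\begin{document}

\title{Tight complexes with a spherical vertex link: a solution of Bagchi's problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected simplicial complex is tight over a field $\F$ if the $\F$-homology of each induced subcomplex injects into that of the whole complex. Bagchi, Datta and Spreer proved that a tight complex is a closed surface as soon as one vertex link is a cycle. In 2015 Bagchi asked whether this holds in every dimension: if one vertex link of an $\F$-tight complex is an $\F$-homology $(d-1)$-sphere, must the complex be a closed $\F$-homology $d$-manifold?

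We show that the answer is no for every $d\geq 3$ and every field. In each such dimension we construct infinitely many complexes which are tight over all fields, have a stacked sphere as a vertex link, and are not homology manifolds. The first has $5d+6$ vertices. Moreover, every $d$-neighbourly $\F$-tight complex is an induced subcomplex of an $\F$-tight complex with a stacked $(d-1)$-sphere as a vertex link. Thus such a link bounds neither the dimension of a tight complex nor the degrees in which it has homology.
\end{abstract}

\section{Introduction and results.}

Throughout, $\F$ is a field and homology has coefficients in $\F$. Simplicial complexes are abstract. They are finite, apart from two periodic complexes on the integers which appear in Section 2. For integers $a\leq b$ we put $[a,b]=\{a,a+1,\ldots,b\}$.

Let $X$ be a complex with vertex set $V(X)$. For a set $A$, the faces of $X$ contained in $A$ form the induced subcomplex $X[A]$. We write $X_x$ for the link of a vertex $x$, and $\Skel_j(X)$ for the subcomplex of faces of dimension at most $j$. The cone over $X$ with apex $v$ is $v\ast X$. We call $X$ \emph{$j$-neighbourly} if every set of at most $j$ vertices is a face, and \emph{neighbourly} if it is $2$-neighbourly.

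Balls and spheres are piecewise linear unless stated otherwise. A \emph{combinatorial $d$-manifold} is a complex whose vertex links are $(d-1)$-spheres or $(d-1)$-balls. It is \emph{closed} if they are all spheres. A \emph{stacked $d$-ball} is built from a $d$-simplex by repeatedly attaching a $d$-simplex, with one new vertex, along a $(d-1)$-face of the boundary. All its faces of dimension at most $d-2$ lie in its boundary, which is called a \emph{stacked $(d-1)$-sphere}. A cone over a stacked ball is a stacked ball.

The following notion is due to K\"uhnel [8].

\begin{Definition}
A complex $X$ is $\F$-tight if it is connected and the map $H_\ast(X[A])\to H_\ast(X)$ is injective for every $A\subseteq V(X)$.
\end{Definition}

Equivalently, $X$ is connected and every ordering of its vertices is a perfect Morse function. Averaging the Morse inequalities over the orderings gives the mu-vector of Bagchi and Datta [3], which Bagchi [1] extended to all complexes. This vector is a sum of contributions from the vertex links, and a connected complex is tight exactly when its mu-vector equals its vector of Betti numbers [1].

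Tightness forces the links of different vertices to resemble one another. Bagchi, Datta and Spreer found a strong instance of this [4, Theorem 3.5].

\begin{Theorem}[Bagchi, Datta and Spreer]
Let $X$ be $\F$-tight, and let $C$ be an induced cycle in the link of a vertex $x$. Then $X[V(C)\cup\{x\}]$ is a closed surface.
\end{Theorem}

This theorem underlies their proof that every tight triangulation of a closed $3$-manifold is stacked [4, 5]. Since tight complexes are neighbourly, it shows that a tight complex is a closed surface if one vertex link is a cycle. At Oberwolfach in 2015, Bagchi asked for the analogue in higher dimensions. His question is recorded as [4, Problem 1.13].

\begin{Problem}[Bagchi]
Suppose that $X$ is $\F$-tight and that some vertex link of $X$ is an $\F$-homology $(d-1)$-sphere. Is $X$ necessarily a closed $\F$-homology $d$-manifold?
\end{Problem}

As noted in [4], the answer is yes for $d=1$, trivially, and for $d=2$, by Theorem 1.2. To our knowledge, no other case has been decided. We settle all the remaining cases.

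\begin{Theorem}
Let $d\geq 3$ and $k\geq 2$. There is a $d$-dimensional complex $X$ with $(2k+1)(d+1)+1$ vertices such that
\begin{enumerate}
\item[(a)] $X$ is tight over every field,
\item[(b)] some vertex link of $X$ is a stacked $(d-1)$-sphere, and
\item[(c)] $X$ is not a homology manifold over any field.
\end{enumerate}
\end{Theorem}

For instance, $d=3$ and $k=2$ give a counterexample with $21$ vertices. Together with the known cases, the theorem yields:

\begin{Corollary}
For any field $\F$, the answer to Problem 1.3 is affirmative if and only if $d\leq 2$.
\end{Corollary}

One might still hope that a spherical link forces a tight complex to have dimension $d$, or to have the homology of a $d$-manifold. Our second theorem shows that it does neither.

\begin{Theorem}
Let $d\geq 3$, and let $Z$ be a $d$-neighbourly $\F$-tight complex of any dimension. Then $Z$ is an induced subcomplex of an $\F$-tight complex $X$ in which some vertex link is a stacked $(d-1)$-sphere.
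\end{Theorem}

Indeed, let $Z$ be the boundary of an $(e+1)$-simplex, where $e>d$. Since $X$ is tight and contains $Z$ as an induced subcomplex, we get $H_e(X)\neq 0$.

The examples are obtained by adding faces to a neighbourly closed $d$-manifold $M$. Suppose that $M$ is a spanning subcomplex of a complex $\Delta$, and that no induced subcomplex of a vertex link of $\Delta$ has homology in positive degree. We show that every vertex ordering of $M\cup\Skel_{d-1}(\Delta)$ is then perfect. This criterion is related to those of Effenberger [6] and Bagchi [2] for stacked manifolds. The main task is to choose $M$ and $\Delta$ so that some faces are added, but none at one particular vertex. We build $M$ by repeatedly coning over stacked balls in a boundary, in the manner of Shemer's sewing [10]. Its edges are distributed between two complementary staircase patterns, as they are in K\"uhnel's $(2d+3)$-vertex sphere bundles [7].

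The complexes which we construct for Theorem 1.4 are not pure. The following more restrictive question is not answered here.

\medskip
\noindent{\bf Question:} Does Problem 1.3 have an affirmative answer if $X$ is also assumed to be pure, or to be a pseudomanifold?

\section{Proofs}

We start with the condition for equality in the Morse inequalities of [1, 3, 8], stated one vertex at a time. We include the short proof.

\begin{Lemma}
A connected complex $X$ is $\F$-tight if and only if the map $\widetilde H_i(X_x[A])\to\widetilde H_i(X[A])$ is zero for every vertex $x$, every $A\subseteq V(X)\setminus\{x\}$ and every $i\geq 0$.
\end{Lemma}

{\bf Proof:} The complex $X[A\cup\{x\}]$ is the union of $X[A]$ and the cone $x\ast X_x[A]$, and these meet in $X_x[A]$. By the Mayer--Vietoris sequence, the image of the map in the statement is the kernel of $\widetilde H_i(X[A])\to\widetilde H_i(X[A\cup\{x\}])$. If $X$ is tight, all these kernels vanish. Conversely, if they all vanish, then adding the vertices outside $A$ one at a time shows that $H_\ast(X[A])\to H_\ast(X)$ is injective. \hfill$\Box$

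\medskip
A complex $K$ is called \emph{$1$-Leray} if $H_i(K[A])=0$ for all $i\geq 1$ and all $A$. A simplex is $1$-Leray. By the Mayer--Vietoris sequence, so is the union of two $1$-Leray complexes whose intersection is a simplex, possibly empty.

Call a sequence of simplices \emph{linear} if the members containing any given vertex are consecutive. The union of a finite linear sequence is $1$-Leray, because each member meets the union of the earlier ones in its intersection with the preceding member. The members through a fixed vertex, with that vertex deleted, again form a linear sequence. Hence the vertex links of the union are also $1$-Leray.

\begin{Lemma}
Let $d\geq 3$, and let $\Delta$ be a complex whose vertex links are $1$-Leray. Let $M\subseteq\Delta$ be a neighbourly, orientable, closed combinatorial $d$-manifold with $V(M)=V(\Delta)$. Let $Z\subseteq\Delta$ be an $\F$-tight complex having no triangle in common with $M$. Then
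\[
X=M\cup Z\cup\Skel_{d-1}(\Delta)
\]
is $\F$-tight.
\end{Lemma}

{\bf Proof:} Fix a vertex $x$ and a non-empty set $A\subseteq V(X)\setminus\{x\}$. We check the condition of Lemma 2.1. It holds for $i=0$, since $X[A]$ is neighbourly and therefore connected.

{\bf Case 1:} $1\leq i\leq d-2$. The complexes $X[A]$ and $\Delta[A]$ have the same $(d-1)$-skeleton, so $H_i(X[A])\to H_i(\Delta[A])$ is an isomorphism. The composite
\[
H_i(X_x[A])\to H_i(X[A])\to H_i(\Delta[A])
\]
factors through $H_i(\Delta_x[A])=0$. Hence the first map is zero.

{\bf Case 2:} $i\geq d-1$. Every $i$-face of $X_x$ belongs to $M_x$ or to $Z_x$, the latter being empty if $x\notin V(Z)$. These two links have no common edge, and $i-1\geq 1$. So they have no common face of dimension $i$ or $i-1$. Thus each $i$-cycle of $X_x[A]$ is the sum of a cycle of $M_x[A]$ and a cycle of $Z_x[A]$.

The second summand bounds in $Z[A]$, by Lemma 2.1. As for the first, $M_x$ is a $(d-1)$-sphere with vertex set $V(X)\setminus\{x\}$. So this summand is zero unless $i=d-1$ and $A=V(X)\setminus\{x\}$. In that case it is a multiple of the fundamental cycle of $M_x$. Up to sign, this fundamental cycle is the boundary of the sum of the coherently oriented facets of $M$ which avoid $x$. Hence it bounds in $X[A]$. \hfill$\Box$

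\medskip
We now construct $M$ and $\Delta$. All their vertices but one will be residue classes of integers, and we first work with the integers themselves.

\begin{Notation}\rm
Fix $d\geq 3$ and $k\geq 2$. Put $r=d+1$ and $q=2k+1$. Partition $\Z$ into the \emph{blocks} $G_i=[ir+1,ir+r]$, $i\in\Z$. Let
\[
S=\begin{cases} r\Z & \text{if $r$ is odd},\\ r\Z\cup(2+r\Z) & \text{if $r$ is even}.\end{cases}
\]
No two elements of $S$ are consecutive. Let $\pi$ be the involution of $\Z$ which interchanges $s-1$ and $s$ for each $s\in S$ and fixes all other integers. It preserves each block, and acts on it as a permutation of sign $(-1)^r$.

Define a second order on $\Z$ by $x\prec y$ if $\pi(x)<\pi(y)$. The predecessor of $w$ in this order is $w^-=\pi(\pi(w)-1)$. For $w\in G_i$, put
\[
\lambda(w)=\begin{cases}\pi(w)-kr & \text{if } i\not\equiv 0\pmod q,\\ (i-k)r+1 & \text{if } i\equiv 0\pmod q,\end{cases}
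\]
and
\[
E(w)=\{x\in\Z: x\prec w,\ x\geq\lambda(w)\}.
\]
The function $\lambda$ is non-decreasing along the order $\prec$, and
\begin{equation}
\lambda(w)\in G_{i-k},\qquad \lambda(w)\leq\pi(w)-2r \qquad (w\in G_i).
\end{equation}
\end{Notation}

Next we define a stacked $d$-ball on $E(w)$. Call $w$ \emph{special} if $\pi(w)-1\in S$, and \emph{ordinary} otherwise. Put $t(w)=\pi(w)-2$ for ordinary $w$, and $t(w)=\pi(w)-3$ for special $w$. If $w$ is ordinary, then
\[
E(w)=[\lambda(w),t(w)]\sqcup\{w^-\}.
\]
If $w$ is special and $s=\pi(w)-1$, then $w^-=s-1$, $t(w)=s-2$, and
\[
E(w)=[\lambda(w),t(w)]\sqcup\{w^-,s\}.
\]

For $t\in\Z$ and $s\in S$, define the $d$-element sets
\[
I(t)=[t-d+1,t],\qquad J(s)=\bigl(I(s-2)\setminus\{s-r+1\}\bigr)\cup\{s\}.
\]
Let $L(w)$ be the complex whose facets are the sets $I(t)$ contained in $[\lambda(w),t(w)]$, together with $J(\pi(w)-1)$ if $w$ is special.

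The facets $I(t)$, taken in increasing order, form a stacked $(d-1)$-ball. Since $r\geq 4$, the set $I(s-2)\setminus\{s-r+1\}$ contains both ends of the interval $I(s-2)=[s-r,s-2]$, so it lies in no other $I(t)$. Thus, when $w$ is special, $J(s)$ is attached along a boundary face and has the new vertex $s$. In all cases, therefore, $L(w)$ is a stacked $(d-1)$-ball, and
\[
B(w)=w^-\ast L(w)
\]
is a stacked $d$-ball with vertex set $E(w)$.

\begin{Lemma}
For every $w\in\Z$ we have $L(w)\subseteq\partial B(w^-)$.
\end{Lemma}

{\bf Proof:} Put $u=w^-$. Then $\partial B(u)=L(u)\cup(u^-\ast\partial L(u))$. Since $\lambda(u)\leq\lambda(w)$, each facet $I(t)$ of $L(w)$ with $t\leq t(u)$ belongs to $L(u)$. We show that each remaining facet of $L(w)$ is the union of $\{u^-\}$ and a $(d-2)$-face lying in exactly one facet of $L(u)$. The vertices $u$ and $w$ cannot both be special, so there are three cases.

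{\bf Case 1:} $u$ and $w$ are ordinary. Then $\pi$ fixes $\pi(w)-2$, and so $u^-=t(w)=t(u)+1$. The only remaining facet is $I(t(w))$. Deleting $u^-$ from it leaves $[t(u)-d+2,t(u)]$, which lies only in the facet $I(t(u))$ of $L(u)$.

{\bf Case 2:} $w$ is special, with $\pi(w)=s+1$. Then $u=s-1$ is ordinary, $u^-=s$ and $t(u)=t(w)=s-2$. The only remaining facet is $J(s)$. We saw above that $J(s)\setminus\{s\}$ lies only in $I(s-2)$.

{\bf Case 3:} $u$ is special, with $\pi(u)=s+1$. Then $w$ is ordinary, $u^-=s-1$, $t(u)=s-2$ and $t(w)=s$. The remaining facets are $I(s-1)$ and $I(s)$. We have
\[
I(s-1)\setminus\{u^-\}=[s-r+1,s-2],\qquad I(s)\setminus\{u^-\}=J(s)\setminus\{s-r\}.
\]
Among the facets of $L(u)$, the first set lies only in $I(s-2)$, and the second lies only in $J(s)$. \hfill$\Box$

\medskip
Let $\widetilde Y=\bigcup_{w\in\Z}w\ast B(w)$. The interchanges in $\pi$ were introduced to secure part (b) of the next lemma.

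\begin{Lemma}
The complex $\widetilde Y$ has the following properties.
\begin{enumerate}
\item[(a)] Every vertex link of $\widetilde Y$ is a $d$-ball without interior vertices.
\item[(b)] Every block $G_i$ is a $d$-face of the boundary of $\widetilde Y$.
\item[(c)] There is an orientation of $\widetilde Y$ which is invariant under translation by $qr$ and which induces on every block the orientation opposite to its increasing order.
\item[(d)] No face of $\widetilde Y$ contains three integers which are congruent modulo $r$.
\end{enumerate}
\end{Lemma}

{\bf Proof:} We use the standard fact that the union of two $m$-balls is an $m$-ball if their intersection is an $(m-1)$-ball in the boundary of each [9].

(a) Attach the cones $w\ast B(w)$ in the order $\prec$. Just before the cone with apex $w$ is attached, the link of $w^-$ is $B(w^-)$. By Lemma 2.4, each facet of $B(w)=w^-\ast L(w)$ therefore lies in exactly one of the $(d+1)$-faces already present. So each step attaches a cone, with a new apex, over a $d$-ball in the boundary.

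Fix a vertex $x$. Its link starts as the $d$-ball $B(x)$. For each of the finitely many $w$ with $x\in E(w)$, the link then acquires a cone over the $(d-1)$-ball $B(w)_x$, which lies in its boundary. So it remains a $d$-ball. Since $d\geq 3$, the stacked balls $B(w)$ have neither interior vertices nor interior edges. Hence $B(x)$ and the balls $B(w)_x$ have no interior vertices, and no step creates an interior vertex in the link of $x$.

(b) Put $s=(i+1)r$, so that $G_i=[s-r+1,s]$. The last vertex of $G_i$ in the order $\prec$ is $u=s-1$. This vertex is ordinary, with $u^-=s$ and $t(u)=s-2$.

Every facet of $\widetilde Y$ has the form $\gamma\cup\{w^-,w\}$, where $\gamma$ is a facet of $L(w)$, and its last two vertices are $w^-$ and $w$. Suppose that this facet contains $G_i$. Then $w=u$ or $w^-=u$. If $w=u$, then $\gamma\supseteq[s-r+1,s-2]$, which holds exactly for $\gamma=I(s-2)$. If $w^-=u$, then $\gamma=G_i\setminus\{u\}$. This is impossible: the only facet of $L(w)$ containing $s$ is $J(s)$, and $J(s)$ contains $s-r$. Thus $G_i$ lies in exactly one facet, namely $[s-r,s]$.

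(c) By the argument in (a), any finite run of consecutive cones forms a $(d+1)$-ball. So $\widetilde Y$ is an increasing union of balls, and is connected and orientable. Fix an orientation.

For $I(t)\in L(w)$, order the facet $\sigma(t,w)=I(t)\cup\{w^-,w\}$ by listing $I(t)$ increasingly, then $w^-$, then $w$. Let $\epsilon(t,w)=\pm1$ compare this order with the chosen orientation. Adjacent facets induce opposite orientations on their common $d$-face. Therefore
\[
\epsilon(t+1,w)=(-1)^d\epsilon(t,w),\qquad \epsilon(t,w)=\epsilon(t,w^-),
\]
whenever the facets involved exist. By (1), $I(t(w^-))$ belongs to both $L(w^-)$ and $L(w)$. So these relations connect all the $\sigma(t,w)$. After reversing the orientation if necessary, we get $\epsilon(t,w)=(-1)^{dt}$.

As $dr=d(d+1)$ is even, translation by $qr$ preserves these signs. This translation is an automorphism of $\widetilde Y$, so it preserves the orientation. Finally, in the notation of (b), the facet containing $G_i$ is $\sigma(s-2,s-1)$. It has sign $+1$ in the order
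\[
(s-r,\ s-r+1,\ \ldots,\ s-2,\ s,\ s-1).
\]
Deleting the first vertex gives the stated orientation of $G_i$.

(d) Consider a facet $\gamma\cup\{w^-,w\}$. We have $|w-w^-|\leq 3<r$. If $\gamma=I(t)$, then $\gamma$ also has diameter less than $r$, so the facet meets each residue class at most twice. If $\gamma=J(s)$, then the facet lies in $[s-r,s+2]$, whose diameter is less than $2r$. \hfill$\Box$

\medskip
Let $\widetilde\Gamma$ be the union of the simplices $E(w)\cup\{w\}$, $w\in\Z$. It contains $\widetilde Y$ and has the same edges. A vertex $x$ lies in $E(w)\cup\{w\}$ exactly when $x\preceq w$ and $\lambda(w)\leq x$. Since $\lambda$ is non-decreasing, these simplices form a linear sequence, and each vertex lies in finitely many of them. So the vertex links of $\widetilde\Gamma$ are $1$-Leray.

Both complexes are invariant under translation by $qr$. By (1), all neighbours of a vertex in $G_i$ lie in $G_{i-k}\cup\cdots\cup G_{i+k}$, which consists of $qr$ consecutive integers. Reduction modulo $qr$ is thus injective on each closed vertex star. It yields simplicial complexes
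\[
Y\subseteq\Gamma
\]
on the vertex set $\Z/qr\Z$, whose vertex links are isomorphic to those of $\widetilde Y$ and $\widetilde\Gamma$ respectively. By Lemma 2.5(c), $Y$ inherits an orientation. From now on, vertices are read modulo $qr$ and the indices of blocks modulo $q$.

Any two distinct blocks can be written in exactly one way as $G_i$ and $G_{i-j}$ with $1\leq j\leq k$. If $j<k$, or if $j=k$ and $i\equiv 0$, all edges between them belong to $\Gamma$. So do all edges within a block. From the definition of $\lambda$, the non-edges of $\Gamma$, and hence of $Y$, are precisely the pairs
\begin{equation}
\{\pi(ir+a),\ (i-k)r+b\},\qquad i\not\equiv 0\!\!\pmod q,\quad 1\leq b<a\leq r.
\end{equation}
These edges will be supplied by a stacked ball, whose boundary will be the spherical link.

\begin{Lemma}
There is a stacked $d$-ball $\Lambda$ on $\Z/qr\Z$ with the following properties.
\begin{enumerate}
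\item[(a)] Its facets form a linear sequence, and include all the blocks.
\item[(b)] Its edges are the pairs within a block and the pairs in (2).
\item[(c)] It has an orientation which agrees with the increasing order on every block.
\end{enumerate}
\end{Lemma}

{\bf Proof:} For $i\not\equiv 0$, consider the list
\[
\pi(ir+1),\ \ldots,\ \pi(ir+r),\ (i-k)r+1,\ \ldots,\ (i-k)r+r.
\]
Its sets of $r$ consecutive entries form a sequence of $d$-simplices which starts at $G_i$ and ends at $G_{i-k}$. Concatenate these sequences for $i=-k,-2k,\ldots,-(q-1)k$, listing each common end only once. Let $\Lambda$ be the union of the resulting sequence. Since $k$ and $q$ are coprime, each block occurs exactly once in the sequence, and the last is $G_0$.

Each step discards one vertex and introduces a vertex not seen before. So the sequence is linear. The vertex discarded is never the one introduced in the preceding step. This is clear within one list. At the junction of two lists in a block $G_j$, the vertex just introduced is $jr+r$, and the one discarded is $\pi(jr+1)\in\{jr+1,jr+2\}$. Consequently each simplex is attached along a boundary face, and $\Lambda$ is a stacked ball. This proves (a).

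The vertices $\pi(ir+a)$ and $(i-k)r+b$ lie among $r$ consecutive entries of the list exactly when $b<a$. This proves (b).

Orient $\Lambda$, and compare its orientation on each simplex with the order given by the list. Each step multiplies the sign by $(-1)^r$. So the $r$ steps from $G_i$ to $G_{i-k}$ multiply it by $(-1)^{r^2}=(-1)^r$. The list gives $G_{i-k}$ in increasing order, and gives $G_i$ in an order of sign $(-1)^r$. Hence the increasing orders of $G_i$ and $G_{i-k}$ have the same sign. This holds for all $i\not\equiv 0$, which proves (c). \hfill$\Box$

\medskip
Take a new vertex $v$, and put
\[
\Delta=\Gamma\cup(v\ast\Lambda),\qquad N=Y\cup(v\ast\Lambda),\qquad T=\{ir+1:-k\leq i\leq 0\}.
\]

\begin{Lemma}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The vertex links of $\Delta$ are $1$-Leray, and $\Delta_v=\Lambda$.
\item[(b)] $N$ is a combinatorial $(d+1)$-manifold. Its boundary $M$ is a neighbourly, orientable, closed combinatorial $d$-manifold, with $V(M)=V(\Delta)$ and $M_v=\partial\Lambda$.
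\item[(c)] The set $T$ is a face of $\Delta$, and no triangle in $T$ belongs to $M$.
\end{enumerate}
\end{Lemma}

{\bf Proof:} Clearly $\Delta_v=N_v=\Lambda$. For $x\in G_i$ we have
\[
\Delta_x=\Gamma_x\cup(v\ast\Lambda_x),\qquad N_x=Y_x\cup(v\ast\Lambda_x).
\]
By (2) and Lemma 2.6(b), the only edges common to $\Gamma$ and $\Lambda$ are those within a block. Therefore, in each of these two unions, the two terms meet exactly in the simplex $G_i\setminus\{x\}$.

(a) By Lemma 2.6(a), $\Lambda$ and $v\ast\Lambda_x$ are unions of linear sequences, so they are $1$-Leray. So is $\Gamma_x$, and hence so is $\Delta_x$.

(b) Both $Y_x$ and $v\ast\Lambda_x$ are $d$-balls without interior vertices. The simplex $G_i\setminus\{x\}$ is a boundary $(d-1)$-face of each, by Lemmas 2.5(b) and 2.6(a). So $N_x$ is a $d$-ball without interior vertices. The same is true of $N_v$. Hence $N$ is a combinatorial $(d+1)$-manifold, and all its vertices and edges lie in its boundary $M$. Also $M_v=\partial\Lambda$. By (2) and Lemma 2.6(b), $N$ is neighbourly, and therefore $M$ is too.

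The manifolds $Y$ and $v\ast\Lambda$ meet in the $q$ disjoint boundary faces $G_i$. By Lemmas 2.5(c) and 2.6(c), they can be oriented so as to induce opposite orientations on all these faces. Thus $N$ is orientable, and so is $M$.

(c) If $w$ is the last vertex of $G_0$ in the order $\prec$, then $E(w)\cup\{w\}=G_{-k}\cup\cdots\cup G_0$. So $T\in\Gamma$. No triangle in $T$ belongs to $Y$, by Lemma 2.5(d). None belongs to $v\ast\Lambda$, since each face of $\Lambda$ meets at most two blocks. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.4:} Let $X=M\cup\Skel_{d-1}(\Delta)$. This complex has dimension $d$ and has $qr+1$ vertices. Its construction does not depend on the field. By Lemma 2.7, we may apply Lemma 2.2 with $Z$ a single vertex. So $X$ is tight over every field.

Since $\Lambda$ is a stacked $d$-ball, we have $\Skel_{d-2}(\Lambda)\subseteq\partial\Lambda$. Therefore
\begin{equation}
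X_v=M_v\cup\Skel_{d-2}(\Delta_v)=\partial\Lambda\cup\Skel_{d-2}(\Lambda)=\partial\Lambda,
\end{equation}
which is a stacked $(d-1)$-sphere.

The set $T$ has $k+1\geq 3$ elements. Since $d-1\geq 2$, any three of them form a face of $X$. By Lemma 2.7(c), this triangle is not in $M$, while every $d$-face of $X$ is in $M$. So $X$ is connected but not pure, and hence is not a homology manifold over any field. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.6:} Choose $k\geq 2$ with $k+1\geq\#V(Z)$, and identify $V(Z)$ with a subset of $T$. By Lemma 2.7(c), $Z$ is then a subcomplex of $\Delta$ with no triangle in common with $M$. Lemma 2.2 shows that $X=M\cup Z\cup\Skel_{d-1}(\Delta)$ is $\F$-tight. Since $v\notin V(Z)$, equation (3) still holds.

Finally, every face of $M\cup\Skel_{d-1}(\Delta)$ contained in $V(Z)$ has at most $d$ vertices. Such a face belongs to $Z$, because $Z$ is $d$-neighbourly. Hence $X[V(Z)]=Z$. \hfill$\Box$

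\begin{thebibliography}{99}

\bibitem{1} B. Bagchi, The mu vector, Morse inequalities and a generalized lower bound theorem for locally tame combinatorial manifolds, \emph{European J. Combin.} 51 (2016), 69--83.

\bibitem{2} B. Bagchi, A tightness criterion for homology manifolds with or without boundary, \emph{European J. Combin.} 46 (2015), 10--15.

\bibitem{3} B. Bagchi and B. Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, \emph{European J. Combin.} 36 (2014), 294--313.

\bibitem{4} B. Bagchi, B. Datta and J. Spreer, Tight triangulations of closed 3-manifolds, \emph{European J. Combin.} 54 (2016), 103--120; arXiv:1412.0412.

\bibitem{5} B. Bagchi, B. Datta and J. Spreer, A characterization of tightly triangulated 3-manifolds, \emph{European J. Combin.} 61 (2017), 133--137.

\bibitem{6} F. Effenberger, Stacked polytopes and tight triangulations of manifolds, \emph{J. Combin. Theory Ser. A} 118 (2011), 1843--1862.

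\bibitem{7} W. K\"uhnel, Higher dimensional analogues of Cs\'asz\'ar's torus, \emph{Results Math.} 9 (1986), 95--106.

\bibitem{8} W. K\"uhnel, \emph{Tight Polyhedral Submanifolds and Tight Triangulations}, Lecture Notes in Mathematics 1612, Springer, Berlin, 1995.

\bibitem{9} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, Berlin, 1972.

\bibitem{10} I. Shemer, Neighborly polytopes, \emph{Israel J. Math.} 43 (1982), 291--314.

\end{thebibliography}

\end{document}
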